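\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\B}{\mathbb B}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Limit laws for positive hulls of random walks and bridges}
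\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit law of the positive hull of a $d$-dimensional random walk or bridge, conditioned to be different from the whole space. Godland and Kabluchko computed the expectations of its face numbers and of its sums of conic quermassintegrals. We show that these functionals converge jointly in distribution and with all moments, and that the face lattice converges as well. The result covers all centered walks with finite non-singular covariance, without symmetry or general position, and all symmetric walks attracted to a stable law of index greater than one. The limit is a typical Poisson hyperplane cell with randomly subdivided facets. In dimension three we compute the limiting variance of the number of faces. Unlike the mean, it is not distribution-free.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the problem}

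\subsection{Introduction}
The \emph{positive hull} $\pos\{x_1,\dots,x_n\}$ of vectors in $\R^d$ consists of their linear combinations with non-negative coefficients. It is a polyhedral cone, and choosing the vectors at random produces a random cone. For independent symmetric vectors in general position, Wendel~\cite{W} found the probability that this cone is not $\R^d$. Its expected face numbers and angle sums were computed by Cover and Efron~\cite{CE} and by Hug and Schneider~\cite{HS}.

Here the vectors are the positions of a random walk or bridge. Under symmetry and general position assumptions, the analogue of Wendel's formula is due to Vysotsky and Zaporozhets~\cite{VZ} for $d=2$ and to Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ} for all $d$. Recently, Bolotin and Zaporozhets~\cite{BZ} expressed the probability that the convex hull of an arbitrary walk avoids the origin through the cycles of a random permutation. Kabluchko~\cite{K} found its asymptotics for all symmetric walks.

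Our starting point is the work of Godland and Kabluchko~\cite{GK}. For exchangeable bridges and symmetrically exchangeable walks in general position, they expressed the expectations of two families of size functionals, $Y_{k,l}$ and $Z_{j,k}$, through Stirling numbers. By their formulas, the cone conditioned to be different from $\R^d$ has a bounded expected number of faces as the number of steps grows. For $d=3$, the expected number of edges tends to $6$ for bridges and to $8$ for walks.

The purpose of this paper is to pass from these expectations to distributions. We identify the joint limit law of the face lattice and of both families of functionals, and we prove convergence of all moments. General position is not assumed, and symmetry is needed only if the variance is infinite. To our knowledge, neither the limit law nor the limiting variance was known before, even for Gaussian walks.

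\subsection{The random cones}
Fix $d\ge2$. Let $X_1,X_2,\dots$ be i.i.d.\ random vectors in $\R^d$, and put $S_0=0$, $S_k=X_1+\dots+X_k$. We assume throughout:
\begin{itemize}
\item[(At)] For some norming sequence, $S_n/c_n$ converges in distribution to a symmetric stable vector $\zeta$ of index $\alpha\in(1,2]$ which is not concentrated on a hyperplane. Moreover, $X_1$ is symmetric or square integrable.
\end{itemize}
Every centered walk with finite non-singular covariance satisfies (At). The vector $\zeta$ has full support and a bounded continuous even density $\varphi$ with $\varphi(0)>0$.

\subsubsection*{Type $A+$}
Suppose in addition that $X_1$ has a bounded density or takes values in $\mathbb Z^d$. In the latter case, $n$ runs through the integers with $\P[S_n=0]>0$. The \emph{bridge} is the walk conditioned on $S_n=0$, and $C_n^A$ is the positive hull of its positions.

\subsubsection*{Type $B+$}
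We put $C_n^B:=\pos\{S_1,\dots,S_n\}$ for the unconditioned walk.

\subsubsection*{Conditioned and dual cones}
We write $C_n$ for either cone and $\widetilde C_n$ for $C_n$ conditioned on $C_n\ne\R^d$. Put
\[
D_n:=-C_n^\circ=\{v:\langle v,S_i\rangle\ge0\text{ for }i\le n\},\qquad p_n(u):=\P[u\in D_n],\quad u\in\Sd .
\]
Surface measure on $\Sd$ is denoted by $\sigma$.

\section{Main results}

\subsection{Geometric functionals}
Let $f_k(C)$ be the number of $k$-faces of a polyhedral cone $C$, and let $T_F(C)$ be its tangent cone at a face $F$. If $C$ is not a subspace, its conic quermassintegral $U_l(C)$ is half the probability that a uniform random subspace of codimension $l$ meets $C\setminus\{0\}$. For a subspace $C$, it equals $1$ if $\dim C-l$ is positive and odd, and $0$ otherwise. Following~\cite{HS,GK}, let
\[
Y_{k,l}(C):=\sum_{\dim F=k}U_l(F),\qquad Z_{j,k}(C):=\sum_{\dim F=j}U_k(T_F(C)),
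\]
where $F$ runs through the faces of $C$. If $C$ has interior points, then by~\cite[Section~2.3]{GK}
\begin{equation}\label{eq:dual}
\tfrac12f_j(C)-Z_{j,k}(C)=Y_{d-j,d-k}(C^\circ),\qquad 0\le j<k\le d.
\end{equation}
The Euclidean intrinsic volumes are denoted by $V_l$.

\subsection{The limit model}\label{sec:model}
Put $\kappa=1$ for type $A+$ and $\kappa=1/2$ for type $B+$. For $u\in\Sd$, identify the affine function $\ell(y)=h+\langle w,y\rangle$ on $u^\perp$ with $(h,w)\in\R\times u^\perp$, and let
\[
\Lambda_u(dh,dw):=dh\,\varphi(w)\,dw .
\]
Through $\ell\mapsto\{\ell=0\}$ we also regard $\Lambda_u$ as a translation invariant measure on the hyperplanes of $u^\perp$. It is locally finite by Lemma~\ref{lem:apriori}. Let $\gamma(u)$ be the mean number of cells per unit volume of the Poisson hyperplane tessellation with intensity measure $\kappa\Lambda_u$; see~\cite[Chapter~10]{SW}. Put $\rho\equiv1$ for type $A+$, and for type $B+$ let
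\[
\rho(u):=\exp\sum_{g\ge1}\frac1g\Big(\P[\langle u,S_g\rangle\ge0]-\frac12\Big).
\]
For symmetric walks, $\rho$ is constant almost everywhere. The limit is built in three steps.
\begin{enumerate}
\item Choose $u\in\Sd$ with density proportional to $\rho(u)\gamma(u)$.
\item Let $\Xi\subset u^\perp$ be the typical cell of the tessellation with intensity measure $\kappa\Lambda_u$.
\item Subdivide the facets of $\Xi$ independently, each for its own time uniformly distributed on $(0,1)$. During this time, every current piece is independently cut in two by a hyperplane $H$ meeting it at rate $\Lambda_u(dH)$.
\end{enumerate}
Let $F_1,F_2,\dots$ be the finitely many closed pieces obtained from all the facets. For a set $J$ of indices put $F_J:=\Xi\cap\bigcap_{j\in J}F_j$, and let
\[
\cN:=\{J:F_J\ne\emptyset\}
\]
be the nerve of the pieces. Finally, let $K_J$ be the positive hull of the inner normals of the facets from which the pieces $F_j$, $j\in J$, were cut.

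\subsection{The limit theorem}
\begin{theorem}\label{thm:main}
For both types, the following convergences hold jointly in distribution as $n\to\infty$.
\begin{enumerate}
\item[(i)] The isomorphism class of the poset of proper faces of $\widetilde C_n$ converges to that of the simplicial complex $\cN$.
\item[(ii)] For $0\le l<k\le d-1$,
\[
Y_{k,l}(\widetilde C_n)\longrightarrow\sum_{J\in\cN,\ |J|=k}U_l(K_J).
\]
\item[(iii)] For $0\le j<k\le d$,
\[
(\log n)^{d-k}\Big(\tfrac12f_j(\widetilde C_n)-Z_{j,k}(\widetilde C_n)\Big)\longrightarrow\frac1{|\mathbb S^{d-k}|}\sum_{J\in\cN,\ |J|=j}V_{d-k}(F_J).
\]
\end{enumerate}
All mixed moments of the variables in \textup{(ii)} and \textup{(iii)} converge to those of the limits, which are finite. Furthermore,
\begin{equation}\label{eq:norm}
\P[C_n\ne\R^d]\sim(\log n)^{d-1}\int_{\Sd}p_n(u)\gamma(u)\,\sigma(du).
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proofs}. Taking $k=d$ in (iii) gives the face numbers. All these functionals vanish on $\R^d$, so \eqref{eq:norm} also yields the asymptotics of their unconditioned moments. For symmetric walks, \eqref{eq:norm} is contained in~\cite{K}. For planar walks with finite variance in general position, it is due to~\cite{VZ}.

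\begin{remark}
The theorem is asymptotic and does not replace the exact formulas of~\cite{GK} for finite $n$. We do not treat indices $\alpha\le1$, non-symmetric increments of infinite variance, or general exchangeable increments.
\end{remark}

\subsection{Special cases}
Let $\stirling nk$ and $\stirlingsec nk$ be the Stirling numbers of the two kinds. Let $B[n,k]$ be the coefficient of $t^k$ in $(t+1)(t+3)\cdots(t+2n-1)$, and let $B\{n,k\}=\sum_i2^{i-k}\binom ni\stirlingsec ik$.

\begin{corollary}\label{cor:mean}
If $\E|X_1|^2<\infty$, the law of $\cN$ depends only on $d$ and the type. If the covariance matrix is the identity, the same is true of the entire limit law. In all cases, for $0\le l<k\le d-1$,
\begin{align*}
\lim_{n\to\infty}\E Y_{k,l}(\widetilde C_n^A)&=\stirlingsec d{k+1}\sum_{i\ge1}\stirling{k+1}{l+2i},\\
\lim_{n\to\infty}\E Y_{k,l}(\widetilde C_n^B)&=B\{d-1,k\}\sum_{i\ge0}B[k,l+2i+1].
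\end{align*}
\end{corollary}

\begin{proof}
If $\zeta$ is standard Gaussian, the model does not depend on $u$ up to isometry. If $\zeta$ is any Gaussian vector, then for each $u$ the model is a linear image of this isotropic one. This proves the first two claims.

The walk and the bridge with increments distributed as $\zeta$ satisfy the assumptions of~\cite{GK}. For them, the displayed limits follow by dividing the formulas for $\E Y_{k,l}$ in~\cite[Section~2.2]{GK} by $\P[C_n\ne\R^d]$ and letting $n\to\infty$. Whenever $\rho$ is constant almost everywhere, our cone has the same limit as this one, and Theorem~\ref{thm:main} applies.

In the remaining case $\zeta$ is Gaussian. In the isotropic model, the expected number of $J\in\cN$ with $|J|=k$ for which $K_J$ meets a given subspace non-trivially depends only on the dimension of that subspace. Hence $\E\sum_{|J|=k}U_l(K_J)$ is unchanged by linear maps, and so it does not depend on $u$.
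\end{proof}

For $d=3$, let $\Pi_u\subset u^\perp$ be the convex body with support function $y\mapsto\int_{u^\perp}|\langle w,y\rangle|\varphi(w)\,dw$. Let $\mathsf v$ be the mean of the volume product $\vol(\Pi_u)\vol(\Pi_u^\circ)$ under the law of $u$ from Section~\ref{sec:model}.

\begin{corollary}\label{cor:var}
Let $d=3$. Then
\[
\lim_{n\to\infty}\Var f_1(\widetilde C_n^A)=2\mathsf v-\frac{34}3,\qquad
\lim_{n\to\infty}\Var f_1(\widetilde C_n^B)=\frac92\mathsf v-\frac{64}3 .
\]
We always have $\mathsf v\le\pi^2$, with equality if $\E|X_1|^2<\infty$. The inequality is strict if $X_1$ has i.i.d.\ symmetric stable coordinates of index $\alpha\in(1,2)$.
\end{corollary}

Thus the distribution-free formulas of~\cite{GK} have no analogue for second moments, even asymptotically.

\begin{proof}
Fix $u$. Let $N$ be the number of sides of $\Xi$. Let $G$ and $G_e$ be the $\kappa\Lambda_u$-measures of the lines meeting $\Xi$ and its side $e$, so that $\sum_eG_e=2G$. We use three known facts.
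\begin{itemize}
\item $\E N=4$ and $\E N^2=12+\frac12\vol(\Pi_u)\vol(\Pi_u^\circ)$; see~\cite{Sch}.
\item Given $N$, the variable $G$ is gamma distributed with shape $N-2$ and scale $1$; see~\cite{BL}.
\item $\E\sum_eG_e^2=8$. Indeed, every edge is a side of two cells, and the measure of the lines meeting the typical edge is standard exponential.
\end{itemize}
Given $\Xi$ and the uniform times $s_e$, the number of pieces is $N$ plus a Poisson variable with mean $\kappa^{-1}\sum_es_eG_e$. Its mean is therefore $4+2/\kappa$ for every $u$, and its variance is
\[
\Var\Big(N+\frac G\kappa\Big)+\frac8{12\kappa^2}+\frac2\kappa=\Big(1+\frac1\kappa\Big)^2\Var N+\frac8{3\kappa^2}+\frac2\kappa .
\]
Averaging over $u$ gives the two limits.

By the Blaschke--Santal\'o inequality, the volume product is at most $\pi^2$, with equality exactly for ellipses. For Gaussian $\zeta$, every $\Pi_u$ is an ellipse. For independent stable coordinates, the support function of $\Pi_{e_3}$ is a multiple of the $\ell^\alpha$-norm, so $\Pi_{e_3}$ is not an ellipse. The product form of $\varphi$ and dominated convergence show that $\Pi_u$ is continuous at $u=e_3$. Hence $\mathsf v<\pi^2$.
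\end{proof}

\section{Comparison to other random cones}
Kabluchko, Temesvari and Th\"ale~\cite{KTT} proved that the Schl\"afli cone generated by $n$ independent isotropic hyperplanes, magnified by a factor of order $n$, converges to a typical Poisson hyperplane cell. For $D_n$ the magnification is $\log n$, and the limit shape $\Xi$ no longer determines the face lattice. Several almost parallel facets of $D_n$ merge into one facet of $\Xi$, and the subdivision records them. For $d=3$, the polygon $\Xi$ has $4$ sides on average, against $6$ or $8$ pieces.

The cutting rule in Section~\ref{sec:model} is the cell division rule of Nagel and Weiss~\cite{NW}. The two types differ in the factor $\kappa$ because two arms of a bridge leave the origin, whereas a walk has only one.

\section{Proofs}\label{sec:proofs}
Near a fixed direction $u$, the cone $D_n$ is cut out by a few positions of the walk which are minimal for a partial order. We show that the displacements between these positions live on separated scales, and we determine their law. Section~\ref{sec:nested} describes the geometry of such configurations. Sections~\ref{sec:est}--\ref{sec:conf} identify their limit law, Section~\ref{sec:diam} supplies moment bounds, and Section~\ref{sec:end} completes the proof. Bridges first appear in Section~\ref{sec:diam}.

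The letters $c,C$ denote positive constants which do not depend on $u$ or $n$. We write $\B_R$ for the open ball of radius $R$ about $0$ in $u^\perp$.

\subsection{Nested tessellations}\label{sec:nested}
A \emph{configuration} is a finite sequence $\omega=((s_i,\ell_i))_{i=1}^m$, $m\ge0$, of real marks $s_i$ and affine functions $\ell_i=(h_i,w_i)$ on $u^\perp$. It is \emph{generic} if the marks are distinct, any $d-1$ or fewer of the $w_i$ are linearly independent, and no $d$ of the $\ell_i$ have a common zero. For $0\le j<k\le m$, let $i(j,k)$ be the index in $(j,k]$ with the largest mark. Put
\[
P_j:=\{y:\ell_{i(j,k)}(y)\ge0\text{ for all }k>j,\ \ \ell_{i(k,j)}(y)\le0\text{ for all }k<j\},\qquad P_J:=\bigcap_{j\in J}P_j .
\]
Thus the function $\ell$ with the largest mark splits the space. The earlier terms subdivide $\{\ell\ge0\}$ recursively, and the later terms subdivide $\{\ell\le0\}$.

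\begin{lemma}\label{lem:geom}
Let $\omega$ be generic and $\ell_i^n\to\ell_i$. Let $\lambda_i^n>0$ satisfy $\lambda_i^n/\lambda_k^n\to\infty$ whenever $s_i>s_k$. Put $L_j^n=\sum_{i\le j}\lambda_i^n\ell_i^n$ and
\[
P_J^n:=\{y:L^n_j(y)=\min_kL^n_k(y)\text{ for all }j\in J\}.
\]
Then every limit point of a sequence $y_n\in P_J^n$ lies in $P_J$, and every point of $P_J$ is the limit of such a sequence.

If $\emptyset\ne P_j\subset\B_R$, then for large $n$ the set $P_j^n$ is a simple polytope in $\B_R$. Its non-empty faces are the sets $P_J^n$ with $j\in J$ and $P_J\ne\emptyset$. They have codimension $|J|-1$ and converge to $P_J$ in the Hausdorff metric.
\end{lemma}

\begin{proof}
For $j<k$ we have $(L_k^n-L_j^n)/\lambda^n_{i(j,k)}\to\ell_{i(j,k)}$. This proves the claim about limit points.

Let $y\in P_J$. Enlarge $J$ to the set $\{j_0<\dots<j_a\}$ of all $j$ with $y\in P_j$. The functions $\ell_{i(j_{b-1},j_b)}$, $1\le b\le a$, have distinct indices and vanish at $y$. Their linear parts are therefore independent. Hence the equations $L^n_{j_0}=\dots=L^n_{j_a}$ are independent for large $n$ and have solutions $y_n\to y$. If $y_n\notin P_J^n$ infinitely often, then some fixed $k\notin J$ attains the minimum at $y_n$ infinitely often. This gives $y\in P_k$, a contradiction.

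In the last part, convexity and the first part imply that $P_j^n\subset\B_R$ for large $n$. For $J\ni j$ it follows that $P_J^n\neq\emptyset$ exactly when $P_J\ne\emptyset$, and that $P_J^n\to P_J$. The constraints active at any point of $P_j^n$ are independent, as just shown. This gives the description of the faces.
\end{proof}

Fix $R$ and $u$. Let $\Lambda$ be the restriction of $\Lambda_u$ to $\{|h|<R|w|\}$, the set of functions with a zero in $\B_R$. Let $\theta$ be its total mass. Define finite measures on $(0,1)\times(\R\times u^\perp)$ and on configurations by
\begin{equation}\label{eq:Q}
\nu(ds,d\ell):=e^{-\theta s}\,ds\,\Lambda(d\ell),\qquad \Q:=e^{-\theta/2}\sum_{m\ge0}\nu^{\otimes m}.
\end{equation}
For type $B+$ let $\Q^\bullet=\Q$, and call $j=0$ the \emph{root}. For type $A+$ we join two configurations: the first is reversed, its functions are multiplied by $-1$, and it is placed before the second. The root is then the junction, and $\Q^\bullet$ is the image of $\Q\otimes\Q$. Let $P_*$ be the cell of the root. Its \emph{pieces} are its non-empty intersections with the other $P_j$.

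A term of a configuration is a \emph{record} if its mark exceeds all earlier marks.

\begin{lemma}\label{lem:Q}
For a set $\mathcal A$ of affine functions, the $\Q$-measure of the configurations with no record in $\mathcal A$ is $e^{\theta/2-\Lambda(\mathcal A)}$. In particular, $\Q[0\in P_0]=1$.

On $\{\emptyset\ne P_*\subset\B_R\}$, the image of $\Q^\bullet$ under passing to $P_*$ and its pieces is the intensity measure of the cells contained in $\B_R$ of the Poisson tessellation with intensity measure $\kappa\Lambda_u$, with facets subdivided as in Section~\ref{sec:model}.
\end{lemma}

\begin{proof}
Let $\nu_s$ be the restriction of $\nu$ to marks below $s$. Its mass is $1-e^{-\theta s}$, so $\mathbb G_s:=e^{-\theta s}\sum_m\nu_s^{\otimes m}$ is a probability measure. Split a configuration into its records and the blocks which follow them. By \eqref{eq:Q}, the records $(s_a,\ell_a)$, $s_1<s_2<\cdots$, carry the measure $e^{-\theta/2}\prod_ads_a\Lambda(d\ell_a)$. Given the records, the blocks are independent with laws $\mathbb G_{s_a}$. This proves the first formula. Since $P_0=\bigcap_a\{\ell_a\ge0\}$ and $\Lambda$ is even, we get $\Q[0\in P_0]=1$.

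For either type, $P_*$ is the set on which all records of the one or two configurations are non-negative. These records carry the measure
\[
e^{-\kappa\theta}\sum_k\frac{(2\kappa)^k}{k!}(ds\,\Lambda)^{\otimes k}.
\]
Given their $k$ zero sets, each of the $2^k$ choices of signs has weight $2^{-k}$. Each cell of the arrangement corresponds to exactly one choice. Thus $P_*$ runs through the cells of a Poisson arrangement with intensity measure $\kappa\Lambda$, whose hyperplanes have independent uniform marks.

If $j$ is the index of the record $a$ or of a term in its block, then $P_*\cap P_j$ is the intersection of $P_*\cap\{\ell_a=0\}$ with the corresponding cell of that block. Under $\mathbb G_s$, the block is empty with probability $e^{-\theta s}$. Otherwise its term with the largest mark has distribution $e^{-\theta(s-s')}ds'\Lambda(d\ell)$, and the parts before and after it are independent with law $\mathbb G_{s'}$. So, with time running as $s-s'$, each piece independently receives hyperplanes at rate $\Lambda$ and is cut by those which meet it. This is the required subdivision.
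\end{proof}

The encoding of a branching process by a geometric number of independent marks in this proof is that of coalescent point processes; see~\cite{Pop}.

\subsection{Estimates for the walk}\label{sec:est}
We may take $c_g\ge1$ non-decreasing and regularly varying with index $1/\alpha$. Fix $1<r<r'<\alpha$ and $2<q<2r$. Potter's bounds give
\begin{equation}\label{eq:potter}
ck^{1/4}\le ck^{1/q}\le c_{gk}/c_g\le Ck^{1/r'},\qquad g,k\ge1 .
\end{equation}
The \emph{$t$-thinned walk} is $(S_{tg}/c_t)_{g\ge0}$, with norming sequence $c_{tg}/c_t$. Write $H_g=\langle u,S_g\rangle$.

\begin{lemma}\label{lem:est}
The following hold. The constants can be chosen to serve all thinned walks simultaneously.
\begin{enumerate}
\item[(a)] There is an independent vector $\xi$ with $\E|\xi|<\infty$ such that the density of $(S_g+\xi)/c_g$ converges uniformly to $\varphi$. Moreover, $\P[|H_g-x|\le y]\le C(y+1)/c_g$ for all $x\in\R$ and $y\ge0$.
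\item[(b)] For every stopping time $\tau$ and $y\ge1$,
\[
\P\Big[\max_{i\le\tau\wedge g}|S_i|>yc_g\Big]\le\frac{C\,\E[\tau\wedge g]}{g\,y^{r'}},\qquad
\E\big[(1+|S_g|/c_g)^r;\ \tau>g\big]\le\frac{C\,\E[\tau\wedge g]}g .
\]
\item[(c)] $p_g(u)\le C(g+1)^{-1/2}$.
\end{enumerate}
For the original walk, $\sqrt{\pi g}\,p_g(u)\to\rho(u)\in(0,\infty)$.
\end{lemma}

\begin{proof}
(a) We use smoothing as in Stone's local limit theorem~\cite{Stone}. Let $\chi$ be the characteristic function of $X_1$. By (At), $|\chi(z)|^j\le e^{-c}$ if $j$ is large and $1\le c_j|z|\le2$. With \eqref{eq:potter}, this gives $|\chi(z/c_g)|^g\le e^{-c|z|}$ for $1\le|z|\le z_0c_g$ and some $z_0>0$. Choose $\xi$ with a smooth characteristic function supported in $\{|z|\le z_0\}$. Fourier inversion and dominated convergence give the first claim. They also show that $\langle u,S_g+\xi\rangle$ has a density bounded by $C/c_g$, which gives the second.

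(b) In the square integrable case, use Doob's inequality and Wald's identity. In the symmetric case, apply them after truncating the increments at $x=yc_g$. This bounds the probability by $\E[\tau\wedge g]\,\E\min(1,|X_1|^2/x^2)$. By (At), the last factor is $O(1/j)$ at $x=c_j$. Take $j=gk$ with $k$ of order $y^{r'}$ and use \eqref{eq:potter}. The second bound follows by integration. For thinned walks, (a) and (b) follow from the statements for the original walk.

(c) We use classical fluctuation theory~\cite[Sections XII.7, XVIII.3--5]{F}, which also gives the last assertion of the lemma. In the symmetric case,
\[
\sum_gp_g(u)z^g=(1-z)^{-1/2}\exp\sum_g\frac{z^g}{2g}\P[H_g=0].
\]
The exponential is bounded by (a), and $p_g(u)$ is monotone in $g$. This proves (c).

In the square integrable case, let $\tau$ be the first time at which $H$ is negative. The product of the mean weak ascending ladder height and $\E[-H_\tau]$ is $\E H_1^2/2$. Harris' inequality and optional stopping therefore give
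\[
p_g(u)\,\E H_g^+\le\E[H_g;\tau>g]\le\E[-H_\tau]\le\frac{\E H_1^2}{2\,\E H_1^+}.
\]
By the Marcinkiewicz--Zygmund inequality, $\E H_g^+\ge c\sqrt g$ uniformly in $u$. Both arguments are uniform over the thinned walks.
\end{proof}

The constants in Sections~\ref{sec:min} and~\ref{sec:conf} come from this lemma and \eqref{eq:potter} only. They are therefore uniform over the thinned walks too.

\subsection{Minimal indices}\label{sec:min}
For $0<\delta\le1$ let
\[
\Gamma=\Gamma(u,\delta):=\{x:\langle u,x\rangle\ge\delta\,|x-\langle u,x\rangle u|\},
\]
and call $u+\B_\delta$ the \emph{window}. A vector is \emph{flat} if it lies outside $\Gamma\cup-\Gamma$. For the indices of a path, say that $i$ \emph{dominates} $k$ if $S_k-S_i\in\Gamma\setminus\{0\}$, or if $S_k=S_i$ and $i<k$. This is a strict partial order, and two indices are incomparable exactly when their displacement is flat. We record three consequences.
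\begin{itemize}
\item A minimal index is minimal in every subpath containing it.
\item If $D_n$ meets the window, then $0$ is minimal in $[0,n]$.
\item In the closure of the window, $D_n$ is defined by the inequalities $\langle v,S_k\rangle\ge0$ with $k$ minimal.
\end{itemize}
A path of positive length is a \emph{link} if both its endpoints are minimal. Let $a(g)$ be the probability that the first $g$ steps form a link. Let $b(g)$ be the probability that $0$ is minimal in $[0,g]$.

\begin{lemma}\label{lem:apriori}
Put $\eta_g=\delta/g+g^{-5/4}$. Then for $g\ge1$,
\[
b(g)\le Cg^{C\delta-1/2},\qquad
a(g)\le\E\big[(1+|S_g|/c_g)^{r-1};\text{ link}\big]\le Cg^{C\delta}\eta_g,\qquad
\P[S_g\text{ is flat}]\le Cg\eta_g .
\]
The $\Lambda_u$-measure of the hyperplanes meeting a ball or a segment of diameter $R$ lies between $cR$ and $CR$.
\end{lemma}

\begin{proof}
Let $\beta(k)=\sup_u\max_{i\le k}\sqrt{i+1}\,b(i)$. We may assume $g\ge4$. Put $k=\lfloor g/4\rfloor$ and split the path into blocks of lengths $k,k,g-3k,k$, with displacements $z_1,\dots,z_4$. Let $V=1+\max_i|z_i|/c_g$.

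If $S_g$ is flat, then $|H_g|\le4\delta c_gV$. One of the two middle blocks can be omitted from the maximum without changing it. Let $V'$ be the variable formed from the other three blocks, and condition on these blocks. By Lemma~\ref{lem:est}(a), the inequality $|H_g|\le4\delta c_gV'$ has conditional probability at most $Cg\eta_gV'$. Taking expectations gives the bound for flatness.

In a link, the start is minimal in the first block and the end is minimal in the last block. After time reversal, the second condition implies the first one for the direction $-u$. Apply Lemma~\ref{lem:est}(b) to the first time at which the walk enters $-\Gamma\setminus\{0\}$. Each outer block then contributes at most $C\beta(k)/\sqrt k$ to the expectation of $V'^{\,r}$. Therefore
\begin{equation}\label{eq:link}
\E[V^{r-1};\text{ link}]\le C\eta_g\beta(k)^2 .
\end{equation}
If we also require the end to minimize $H$, then Lemma~\ref{lem:est}(c) replaces one factor $\beta(k)$ by a constant.

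The first minimizer $j$ of $H$ on $[0,g]$ is a minimal index. Decomposing according to $j$ gives
\[
b(g)\le C(g+1)^{-1/2}+C\sum_{j=1}^g\eta_j\,\beta(\lfloor j/4\rfloor)\,(g-j+1)^{-1/2}.
\]
Multiply by $\sqrt{g+1}$. The terms with $j>g/2$ contribute at most $Cg\eta_g\beta(k)\le C\sum_{g/4\le j\le g/2}\eta_j\beta(j)$. Thus $\beta(g)\le C+C\sum_{1\le j<g}\eta_j\beta(j)$. The discrete Gronwall inequality yields $\beta(g)\le Cg^{C\delta}$, and \eqref{eq:link} gives the bound for links.

Letting $g\to\infty$ shows that $\P[\zeta\text{ is flat}]\le C\delta$. Fatou's lemma, as $\delta\to0$, gives $\int_{u^\perp}|w|\varphi(w)\,dw\le C$. This is the upper bound for $\Lambda_u$. The lower bound holds because $\varphi$ is bounded below near $0$.
\end{proof}

In particular, $c\le\gamma(u)\le C$, since $\gamma(u)$ is the volume of the associated zonoid~\cite[Section~10.3]{SW}.

From now on let $\eps=\eps_n\sim1/\log n$ and $\delta=R\eps$ with $R$ fixed. Until the end of Section~\ref{sec:conf}, constants may depend on $R$. For $g\le n$ we have
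\begin{equation}\label{eq:ab}
b(g)\le C(g+1)^{-1/2},\qquad a(g)\le C(\eps/g+g^{-5/4}),\qquad\sum_{g\le n}a(g)\le C .
\end{equation}
Let $N$ be the number of minimal indices in $[0,n]$. Cutting a path at minimal indices produces links, and disjoint parts of the walk are independent. Hence
\begin{equation}\label{eq:conv}
\E\Big[\binom{N-1}m;\ 0\text{ minimal}\Big]\le\sum_{g_1+\dots+g_m\le n}a(g_1)\cdots a(g_m)\,b\Big(n-\sum g_i\Big)\le\frac{C_m}{\sqrt n}.
\end{equation}
Indeed, if $\sum g_i\le n/2$, use $b\le C/\sqrt n$. Otherwise some $g_i$ exceeds $n/(2m)$, so that $a(g_i)=o(1/n)$, while $\sum_{g\le n}b(g)\le C\sqrt n$. The terms with $\sum g_i>n/2$ thus contribute only $o(n^{-1/2})$.

We shall also need that, uniformly in $n/4\le k\le n$,
\begin{equation}\label{eq:stab}
\lim_{\eta\to0}\limsup_{n\to\infty}\sqrt n\,\P\big[0\text{ is minimal in }[0,k],\ S_i\notin\Gamma\text{ for some }i\in[k,k+\eta n]\big]=0 .
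\end{equation}
To see this, fix a small $x>0$. The event that $0$ is minimal and $|H_k|\le xc_n$ has probability at most $b(\lfloor k/2\rfloor)\,C(x+1/c_n)$, by Lemma~\ref{lem:est}(a). The event that $0$ is minimal and $|S_k|>c_n/x$ has probability at most $Cx/\sqrt n$, by Lemma~\ref{lem:est}(b). Outside these events, minimality forces $H_k>xc_n$ for large $n$. To leave $\Gamma$, the walk must then move a distance $xc_n/2$ in $\eta n$ further steps. By Lemma~\ref{lem:est}(b), the probability of this tends to $0$ with $\eta$. Now let $x\to0$.

\subsection{The law of the minimal positions}\label{sec:conf}
The \emph{label} of a path of length $g$ and displacement $z$ is $(s,\ell)$, where
\[
s=\eps\log g,\qquad\ell(y)=\frac{\langle u+\eps y,z\rangle}{\eps c_g},\quad y\in u^\perp .
\]
The displacement is flat exactly when $\ell=(h,w)$ satisfies $|h|<R|w|$. If $0=k_0<\dots<k_m$ are the minimal indices in $[0,n]$, let $\omega_n$ be the configuration of the labels of the links $[k_{i-1},k_i]$, whose lengths we denote by $g_i$. Then
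\begin{equation}\label{eq:L}
\langle u+\eps y,S_{k_j}\rangle=\sum_{i\le j}\eps c_{g_i}\ell_i(y).
\end{equation}
By \eqref{eq:potter}, Lemma~\ref{lem:geom} applies to these sums whenever $\omega_n$ converges to a generic configuration.

Call $u$ \emph{regular} if $\P[H_g=0,S_g\ne0]=0$ for all $g$. By Fubini's theorem, almost every $u$ is regular.

\begin{proposition}\label{prop:conf}
Consider either the original walk with a fixed regular $u$, or $t_n$-thinned walks with $t_n\to\infty$ and directions $u_n\to u$. In the latter case, identify $u_n^\perp$ with $u^\perp$ by rotations tending to the identity. Every subsequence has a further subsequence along which
\[
\sqrt n\,\P[0\text{ is minimal},\ (\omega_n,S_n/c_n)\in\cdot\,]\longrightarrow\Q\otimes\pi
\]
weakly, where $\pi$ is a finite measure whose total mass is the limit of $\sqrt n\,p_n(u_n)$.
\end{proposition}

\begin{proof}
Call a link \emph{primitive} if its endpoints are its only minimal indices. Call a path \emph{terminal} if its start dominates all its other indices. Define
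\[
\mu_n:=\sum_{g\le n}\P[\text{the first $g$ steps form a link with label in }\cdot\,],
\]
and define $\nu_n$ in the same way with primitive links.

\smallskip\noindent\textsc{Step 1: separation of scales.}
By Lemma~\ref{lem:apriori}, the measures $\mu_n$ are bounded and tight. For fixed $g$ we have $a(g)\le\P[S_g\text{ is flat}]\to0$. This follows from regularity in the first case and from Lemma~\ref{lem:apriori} in the second. By \eqref{eq:ab}, limit points of $\mu_n$ therefore put no mass on $s=0$ or on $s\ge1$.

Let $g\ge n^\eta$, and let $B$ be a fixed box in $\R\times u^\perp$. The displacements with $\ell\in B$ form a box of volume $\eps c_g^d\vol(B)$, whose side lengths tend to infinity. Condition on the first and last quarter of the path and apply Lemma~\ref{lem:est}(a) to the rest. For large $n$ this gives $\P[\text{link},\ \ell\in B]\le C\eps\vol(B)/g$. Hence all limit points of $\mu_n$ are absolutely continuous.

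Pass to a subsequence with $\mu_n\to\mu$ and $\nu_n\to\nu'\le\mu$. Call a tuple of links \emph{separated} if every non-empty subsum of their displacements is flat. For $\mu^{\otimes m}$-almost every tuple, the marks are distinct and less than $1$, and $|h_i|<R|w_i|$. Along any sequence converging to such a tuple, the term with the largest mark dominates each subsum. Consequently, outside a set of $\mu_n^{\otimes m}$-measure $o(1)$:
\begin{itemize}
\item the tuple is separated;
\item its total length is $o(n)$ and its total displacement is $o(c_n)$;
\item the label of its concatenation is within $o(1)$ of the label with the largest mark.
\end{itemize}

\smallskip\noindent\textsc{Step 2: cutting paths.}
Concatenate a separated tuple of primitive links and a terminal path, possibly of length zero. The cut points are pairwise incomparable, and every other index is dominated by a cut point. By transitivity, the cut points are exactly the minimal indices.

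Conversely, cut a path in which $0$ is minimal at its $m+1$ minimal indices. Suppose the result is not of the form just described. Then either the $m$ links are not separated, or some further index is minimal in its own part. In the second case we cut there too. This gives $m+1$ links followed by a path whose start is minimal. These links are not separated, because the new cut point is dominated by an old one.

By Step 1 and the estimates proving \eqref{eq:conv}, for each $m$ these exceptional paths have probability $o(n^{-1/2})$. Similarly, the exceptional links have $\mu_n$-measure $o(1)$. Paths with more than $m_0$ minimal indices have probability $O(n^{-1/2}/m_0)$ by \eqref{eq:conv}. Links with more than $m_0$ minimal indices have $\mu_n$-measure at most $(\sum_{g\le n}a(g))^2/(m_0-1)$.

\smallskip\noindent\textsc{Step 3: identification of $\nu'$.}
We use cyclic shifts of the increments, an idea going back to Spitzer~\cite{Sp}. Consider a path of length $g$ with flat displacement, and let $N_{\rm cyc}$ be the number of its $g$ cyclic shifts which are links.

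We claim that $N_{\rm cyc}\ge1$. Choose $v$ in the window with $\langle v,S_g\rangle=0$, and extend the increments periodically in both directions. Take a minimizer $k$ of the periodic sequence $\langle v,S_i\rangle$ which is the first index at its position. Then $k$ and $k+g$ are minimal in the extended path, which proves the claim.

Let $G\ge0$ be Lipschitz with compact support in $(0,1)\times\{|h|<R|w|\}$. Cyclic invariance gives
\begin{equation}\label{eq:cyc}
\sum_{g\le n}\frac1g\,\E\,G(\text{label})=\sum_{g\le n}\E\Big[\frac{G(\text{label})}{N_{\rm cyc}};\text{ link}\Big].
\end{equation}
On the left, replacing $S_g$ by $S_g+\xi$ changes the expectation by $O(1/(\eps c_g))=o(\eps)$, because $g\ge n^\eta$ on the support of $G$. By Lemma~\ref{lem:est}(a), the left side is thus a Riemann sum converging to $\int G\,ds\,d\Lambda$.

For a concatenation of $m$ separated primitive links we have $N_{\rm cyc}=m$. Indeed, shifts at cut points are links by Step 2. Any other index $k$ is dominated by an endpoint of its primitive link. If this is the right endpoint, $k$ is not minimal in $[k,k+g]$. If it is the left endpoint, $k+g$ is not minimal there.

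Let $A(s)$ be the $\nu'$-measure of the labels with mark below $s$. By Steps 1 and 2, the right side of \eqref{eq:cyc} tends to
\[
\sum_{m\ge1}\frac1m\int G(\text{label with the largest mark})\,d\nu'^{\otimes m}=\int G(s,\ell)\sum_{m\ge1}A(s)^{m-1}\,\nu'(ds,d\ell).
\]
Thus $\sum_mA(s)^{m-1}\nu'(ds,d\ell)=ds\,\Lambda(d\ell)$. Since $A$ is continuous, integration gives $\sum_mA(s)^m/m=\theta s$. Hence $A(s)=1-e^{-\theta s}$, and $\nu'$ is the measure $\nu$ from \eqref{eq:Q}.

\smallskip\noindent\textsc{Step 4: the terminal part.}
The measures $\sqrt n\,\P[\text{the path on $[0,n]$ is terminal},\ S_n/c_n\in\cdot\,]$ are bounded and tight by Lemma~\ref{lem:est}(b) and \eqref{eq:ab}. Pass to a subsequence along which they converge, and denote the limit by $e^{-\theta/2}\pi$. By \eqref{eq:stab}, the limit is unchanged if the length $n$ is replaced by $n-o(n)$. Steps 1--3 now show that the measures in the proposition converge to $\sum_m\nu^{\otimes m}\otimes e^{-\theta/2}\pi=\Q\otimes\pi$.

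Finally, $u\in D_n$ holds exactly when $0$ is minimal and the sums \eqref{eq:L} are non-negative at $y=0$. In the limit this becomes the event $\{0\in P_0\}$, which has $\Q$-measure $1$. This identifies the mass of $\pi$.
\end{proof}

\subsection{Moment bounds}\label{sec:diam}
We first recall how a bridge compares with a walk. Let $\psi_g$ be the density or the mass function of $S_g$. The local limit theorem~\cite{Rv,Stone} states that $c_g^d\psi_g(x)-\text{const}\cdot\varphi(x/c_g)\to0$ uniformly. In the lattice case, $x$ is restricted to the coset supporting $S_g$.

Put $S_i'=S_{n-i}$ for the bridge, and consider $(S_i)_{i\le k}$ and $(S'_i)_{i\le k'}$. With respect to two independent walks with increments $X_1$ and $-X_1$, their joint law has the density
\begin{equation}\label{eq:dens}
\psi_{n-k-k'}(S'_{k'}-S_k)/\psi_n(0).
\end{equation}
This density is bounded if $n-k-k'\ge\eta n$.

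For both types, the positions span $\R^d$ outside an exponentially unlikely event. Indeed, $\P[X_1\in H]$ is bounded away from $1$ over all linear hyperplanes $H$, and \eqref{eq:dens} transfers the conclusion to bridges. All our functionals are bounded by a power of $n$, so we may ignore this event. Then $D_n$ is pointed and $D_n\cap\Sd$ is connected.

Let $\eps=1/\log n$, and let $\eps\Delta$ be the angular diameter of $D_n\cap\Sd$. Let $\mathcal H_u$ be the event that $D_n$ meets the open cap of radius $\eps$ about $u$. For a walk, let $N_u$ be the number of minimal indices for $\Gamma(u,2\eps)$. For a bridge, let it be the sum of these numbers for the two halves, each read from the origin. Put $r_n=1/n$ for type $A+$ and $r_n=1/\sqrt n$ for type $B+$.

\begin{lemma}\label{lem:diam}
For every $m\ge1$ we have $\E[(1+\Delta)^m+N_u^m;\ \mathcal H_u]\le C_mr_n$.
\end{lemma}

\begin{proof}
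For a bridge, apply \eqref{eq:dens} to one half and the opposite quarter. The cone $D_n$ is contained in the dual cones of both parts, and the quarter contributes a factor $C/\sqrt n$ by \eqref{eq:ab}. So it suffices to treat walks. For walks, the bound for $N_u$ is \eqref{eq:conv}.

To bound $\Delta$, take $u,u'\in\Sd$ and let $O$ be the complement of $(-\Gamma(u,\delta)\cup-\Gamma(u',\delta))\setminus\{0\}$. Let $\tau$ be the exit time from $O$ and $e(k)=\E[\tau\wedge k]$. Write $e_x$ for the walk started at $x$, and $e^{(t)}$ for the $t$-thinned walk.

\smallskip\noindent\textsc{Step 1: one range of scales.}
For every $\eta>0$ there is $R\ge10$ with the following property. If $M$ is large, $t\ge M$, $\delta\le2/\log M$, and the angle between $u$ and $u'$ lies in $[R,2R]/\log M$, then
\begin{equation}\label{eq:one}
e^{(t)}(k)\le C\sqrt k\quad(k\le M),\qquad e^{(t)}(M)\le\eta\sqrt M .
\end{equation}
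Here $C$ does not depend on $R$. The first bound is Lemma~\ref{lem:apriori}, and it also holds for $t=1$.

For the second, fix $x\in(0,1)$ and take any sequence of admissible parameters with $M\to\infty$. Along a subsequence, apply Proposition~\ref{prop:conf} with $\lfloor xM\rfloor$ steps, scale $1/\log M$ and radius $3R$. We may assume that the direction $u'$ converges, in the coordinates of \eqref{eq:L}, to a point $y'$ with $R\le|y'|\le2R$.

Let $\mathcal A$ be the set of functions which are negative on the closure of $\B_3$ or on that of $y'+\B_3$. If the limit configuration has a record in $\mathcal A$, then \eqref{eq:L} shows that the thinned walk has left $O$. The functions which are negative on the first ball have $\Lambda$-measure at least $\theta/2-C$. Those which are positive on the first ball and negative on the second have measure at least $cR-C$, by Lemma~\ref{lem:apriori}.

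By Lemmas~\ref{lem:Q} and~\ref{lem:est}(c), the thinned walk therefore stays in $O$ for $\lfloor xM\rfloor$ steps with probability at most $Ce^{-cR}/\sqrt{xM}$ for large $M$. Hence $e^{(t)}(M)\le C\sqrt{xM}+Ce^{-cR}\sqrt{M/x}$. Take $x=e^{-cR}$ and $R$ large.

\smallskip\noindent\textsc{Step 2: restarting the walk.}
Keep the assumptions of Step 1. For large $M$ we have $O+\Gamma(u,1)\subset O$. If $t'\ge M$ and $|x|\le c_{t'}$, then $S_{t'}$ lies in $\Gamma(u,1)\cap(x+\Gamma(u,1))$ with probability at least $c$. Using this event as the first step of the $t'$-thinned walk, we obtain
\[
e_x(t'j)\le Ct'e^{(t')}(j),\qquad j\ge1 .
\]
For arbitrary $x$ and $t\ge M$, put $y=1+|x|/c_t$ and $k=\lceil Cy^q\rceil$. By \eqref{eq:potter}, $t'=tk$ satisfies $c_{t'}\ge|x|$. Take $j=\lceil M/k\rceil$ and use \eqref{eq:one}. For $k>M$ use also the trivial bound $e_x(Mt)\le Mt$. This gives
\[
e_x(Mt)\le Ct\sqrt M\min(\eta k,\sqrt k)\le C\eta^{\vartheta}t\sqrt M\,y^r,\qquad\vartheta:=\frac{2r}q-1\in(0,1).
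\]
The Markov property and Lemma~\ref{lem:est}(b) now yield
\begin{equation}\label{eq:sub}
e(Mt)\le e(t)+\E[e_{S_t}(Mt);\tau>t]\le(1+C\eta^\vartheta\sqrt M)\,e(t)\le\tfrac12\sqrt M\,e(t),
\end{equation}
once $\eta$ is small and $M$ is large. Fix such an $\eta$ and the corresponding $R$.

\smallskip\noindent\textsc{Step 3: iteration.}
Let $1\le j\le\sqrt{\log n}$ be an integer, $M=\lfloor n^{1/j}\rfloor$ and $\delta=2\eps$. Let $u'$ be at angle $\frac32Rj\eps$ from $u$. For large $n$, the assumptions of Step 1 hold and $n/2\le M^j\le n$. Iterating \eqref{eq:sub} from $e(M)\le C\sqrt M$ gives
\[
\P[\mathcal H_u\cap\mathcal H_{u'}]\le\P[\tau>n]\le e(M^j)/M^j\le C2^{-j}/\sqrt n .
\]
If $\mathcal H_u$ occurs and $\Delta\ge4Rj$, then by connectedness $\mathcal H_{u'}$ occurs for one of $O(j^d)$ fixed points $u'$ at this angle from $u$. Hence $\P[\mathcal H_u,\Delta\ge4Rj]\le Cj^d2^{-j}/\sqrt n$ for $j\le\sqrt{\log n}$. Since always $\Delta\le\pi\log n$, all moments are bounded as claimed.
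\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

\noindent\textsc{Step 1: uniform integrability.}
Cover $\Sd$ by $O(\eps^{1-d})$ caps of radius $\eps$ with bounded overlap. The cone $D_n$ meets at most $C(1+\Delta)^{d-1}$ of them. At most $CN_u^d$ of its faces meet the cap with center $u$. Let $f_*$ be the total number of faces of $C_n$, which equals that of $D_n$. On $\{C_n\ne\R^d\}$ we get
\[
\big(f_*(1+\Delta)\big)^m\le C_m\sum_u\ind_{\mathcal H_u}\big(N_u^{2dm}+(1+\Delta)^{2dm}\big),
\]
where $u$ runs through the centers. By Lemma~\ref{lem:diam}, the expectation of the right side is at most $C_mr_n\eps^{1-d}$.

For a convex body $K\subset\B_R$ we have, uniformly in $K$,
\begin{equation}\label{eq:crofton}
\eps^{-l}U_l(\pos(u+\eps K))\longrightarrow V_l(K)/|\mathbb S^l| .
\end{equation}
Indeed, a uniform subspace of codimension $l$ meets $u+u^\perp$ in a flat whose law has a bounded continuous density with respect to the invariant measure. Crofton's formula then gives \eqref{eq:crofton}, and the constant is found by taking $K$ of dimension $l$.

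The same argument gives $U_l(F)\le C(\eps\Delta)^l$ for every non-zero face $F$ of $D_n$. By \eqref{eq:dual}, all variables in (ii) and (iii) are bounded by $Cf_*(1+\Delta)^d$. We show below that $\P[C_n\ne\R^d]$ has order $r_n\eps^{1-d}$. It therefore suffices to prove \eqref{eq:norm} and convergence in distribution.

\smallskip\noindent\textsc{Step 2: localization.}
Let $\Phi$ be a bounded continuous function of the objects in (i)--(iii). We use the same letter for its value at the cone and at the limit model. Let $D_n^\eps$ be the set of $u$ for which $\mathcal H_u$ occurs. Then
\begin{equation}\label{eq:palm}
\eps^{d-1}\E[\Phi;\ C_n\ne\R^d]=\int_{\Sd}\E\Big[\frac{\Phi\,\ind_{\mathcal H_u}}{\eps^{1-d}\sigma(D_n^\eps)}\Big]\sigma(du).
\end{equation}
On $\mathcal H_u$ the denominator is at least $c$. Fix a large $R$. Let $\Psi_n$ be the variable in square brackets, multiplied by the indicator that $D_n\subset\pos(u+\eps\B_R)$. By Lemma~\ref{lem:diam}, $\E|\Psi_n|\le Cr_n$, and inserting this indicator changes the expectation by $O(r_n/R)$.

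Suppose that, in the closed window, $D_n$ is cut out by the positions belonging to a configuration as in \eqref{eq:L}. For type $A+$ we mean a joined configuration. Suppose also that this configuration converges to $\omega$. We claim that for $\Q^\bullet$-almost every $\omega$,
\begin{equation}\label{eq:Psi}
\Psi_n\longrightarrow\Psi(\omega):=\frac{\Phi\,\ind\{P_*\cap\B_1\ne\emptyset,\ P_*\subset\B_R\}}{\vol(P_*+\B_1)} .
\end{equation}
Almost every $\omega$ is generic. By scaling the $h_i$, we may also assume that the distance from $0$ to $P_*$ and the maximal norm on $P_*$ differ from $1$ and $R$. Lemma~\ref{lem:geom} then shows that the indicators converge.

If the limit indicator is $1$, then $D_n=\pos(u+\eps P_*^n)$ for large $n$ by convexity, and the denominators converge. By Lemma~\ref{lem:geom}, the poset of proper faces of $C_n$ is eventually the nerve of the pieces. By \eqref{eq:L}, the direction of the position belonging to a piece tends to the inner normal of the facet containing that piece. The face of $C_n$ indexed by $J$ thus tends to the pointed cone $K_J$. Continuity of $U_l$~\cite[Section~6.5]{SW} gives the convergence in (ii). The corresponding face of $P_*^n$ tends to $F_J$, so \eqref{eq:dual} and \eqref{eq:crofton} give the convergence in (iii). This proves \eqref{eq:Psi}.

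\smallskip\noindent\textsc{Step 3: the limit in a fixed direction.}
We show that for regular $u$,
\begin{equation}\label{eq:local}
\E\Psi_n=p_n(u)\int\Psi\,d\Q^\bullet+o(r_n).
\end{equation}
For type $B+$, this follows from Proposition~\ref{prop:conf}, \eqref{eq:Psi} and the extended continuous mapping theorem.

For type $A+$, let $0<\eta<1/4$ and $k=\lfloor(1-\eta)n/2\rfloor$. Let $E$ be the event that $0$ is minimal in both outer parts $(S_i)_{i\le k}$ and $(S_i')_{i\le k}$. It contains both $\{\Psi_n\ne0\}$ and $\{u\in D_n\}$. Apply \eqref{eq:dens} to the first two thirds and the last sixth of the bridge. By \eqref{eq:ab} and \eqref{eq:stab},
\[
\lim_{\eta\to0}\limsup_{n\to\infty}n\,\P[E,\ S_i\notin\Gamma\text{ for some }k\le i\le n-k]=0 .
\]
Up to this error, we may therefore discard the middle part.

For fixed $\eta$, the density \eqref{eq:dens} of the outer parts converges uniformly to a bounded continuous function of their rescaled endpoints. Apply Proposition~\ref{prop:conf} to both parts. Along subsequences, $n$ times the law of their joined configuration on $E$ converges to $\lambda\Q^\bullet$ for some constant $\lambda$. Since $\Q^\bullet[0\in P_*]=1$, the number $\lambda$ is the limit of $np_n(u)$, up to the same error. Letting $\eta\to0$ proves \eqref{eq:local}.

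\smallskip\noindent\textsc{Step 4: conclusion.}
By Lemma~\ref{lem:Q} and Campbell's formula,
\[
\int\Psi\,d\Q^\bullet\longrightarrow\gamma(u)\,\E[\Phi\mid u]\qquad\text{as }R\to\infty .
\]
Here we used that the translation vectors $x$ for which $\Xi+x$ meets $\B_1$ fill a set of volume $\vol(\Xi+\B_1)$. Insert \eqref{eq:local} into \eqref{eq:palm}, use dominated convergence in $u$, and let $R\to\infty$. This gives
\begin{equation}\label{eq:final}
\eps^{d-1}\E[\Phi;\ C_n\ne\R^d]=\int_{\Sd}p_n(u)\gamma(u)\,\E[\Phi\mid u]\,\sigma(du)+o(r_n).
\end{equation}

For type $B+$, the functions $\sqrt{\pi n}\,p_n(u)$ are bounded and converge to $\rho(u)>0$ by Lemma~\ref{lem:est}.

For type $A+$, cyclic invariance shows that $np_n(u)$ is the expected number of minimizers of $H$ in $\{0,\dots,n-1\}$. It is thus at least $1$, and it is bounded by Lemma~\ref{lem:diam}. It equals $1$ if $X_1$ has a density. In the lattice case, the Spitzer--Baxter identity~\cite[Section XVIII.3]{F} for the unconditioned walk reads
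\[
\sum_nz^n\,\P[H_1\ge0,\dots,H_{n-1}\ge0,\ H_n=0]=\exp\sum_g\frac{z^g}g\P[H_g=0].
\]
For regular $u$, the events $\{H_g=0\}$ and $\{S_g=0\}$ agree almost surely. Hence $p_n(u)$ is the same for all regular $u$.

Taking $\Phi=1$ in \eqref{eq:final} now gives \eqref{eq:norm} and shows that $\P[C_n\ne\R^d]$ has order $r_n\eps^{1-d}$. Dividing \eqref{eq:final} by this special case shows that $\E[\Phi\mid C_n\ne\R^d]$ tends to the mean of $\E[\Phi\mid u]$ under the density proportional to $\rho\gamma$. This is the asserted convergence in distribution, and Step 1 gives the convergence of moments. \qed

\end{document}
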